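\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.35in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\dist}{dist}
\let\geq\geqslant
\let\leq\leqslant
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Essential self-adjointness: a short proof]{Essential self-adjointness of drift-diffusion operators with variable degeneracy: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the criteria of G.~Nenciu and I.~Nenciu for essential self-adjointness of $H=-\frac1\rho\nabla\cdot\rho\D\nabla+V$ on a bounded $C^2$ domain, when $\D$ is anisotropic and its order of degeneracy varies along the boundary. The borderline case is included. One truncated weight and monotone convergence replace the Agmon-type estimates and the summation over dyadic layers. The weak anisotropic Hardy inequality behind the criteria is also proved in full.
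\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{S:1}

This note is concerned with the operator
\begin{equation}\label{I:H}
H=-\frac1\rho\nabla\cdot\rho\D\nabla+V,\qquad \mathcal D(H)=C_0^\infty(\Omega),
\end{equation}
in $L^2(\Omega;\rho\,dx)$. Here $\Omega\subset\R^d$ is a bounded domain, $\rho$ is a positive density, $\D$ is a field of positive definite matrices and $V$ is a real potential. The question is which behavior of the coefficients, as $\delta(x)=\dist(x,\partial\Omega)$ tends to zero, makes $H$ essentially self-adjoint.

Accounts of the classical theory can be found in \cite{BMS}, \cite{Br}, \cite{KSWW}, \cite{RS}. In \cite{NN1}, \cite{NN2}, G.~Nenciu and I.~Nenciu approached the question by combining Hardy inequalities with exponential estimates of Agmon type \cite{Ag}. Robinson \cite{Ro1}, \cite{Ro2} studied asymptotically isotropic matrices with a constant order of degeneracy, on smooth and on rough domains. In \cite{NN3}, Nenciu and Nenciu removed the isotropy and allowed the order to vary. Suppose that $\rho=r\delta^\gamma$, that the normal component of $\D$ is $a\delta^\beta$, and that $V\geq v\delta^{\beta-2}$ to leading order, where $r,a,v,\beta,\gamma$ all depend on $x$. Under the hypotheses recalled below, their main result \cite[Theorem 4.6]{NN3} gives essential self-adjointness when
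\begin{equation}\label{I:crit}
(1-q)(\beta+\gamma-1)^2+\frac{4v}{a}\geq(2-\beta)^2
\end{equation}
at those points near $\partial\Omega$ where $\beta<2$. The function $q$ measures the coupling of normal and tangential directions by $\D$.

The only proof of this theorem known to us is the original one. Besides a Hardy inequality, it uses an Agmon-type estimate from \cite{NN2}, with an exponent containing a $\ln\ln\frac1\delta$ correction. The gradient of the exponent is estimated separately for $\beta$ near $2$ and away from $2$. The cutoff errors are then bounded on dyadic boundary layers, and the conclusion comes from the divergence of the harmonic series.

Our aim is to show that, once the Hardy inequality is available, all of these steps can be dropped. Near the boundary we use the weight
\begin{equation}\label{I:f}
f=\min\Big\{c,\ \frac{1}{\ln(1/\delta)},\ \delta^{1-\beta/2}\Big\},
\end{equation}
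where $c>0$ is a small constant. It tends to zero along the whole boundary, so $(f-\varepsilon)_+$ has compact support and no further cutoff is needed. Moreover $\nabla f\cdot\D\nabla f$ is bounded. After adding a constant to $H$, one tests $H^*u=0$ against $(f-\varepsilon)_+^2u$ and obtains in the limit
\[
\|fu\|^2+I\leq I,\qquad I=\int_\Omega(\nabla f\cdot\D\nabla f)\,|u|^2\rho\,dx<\infty .
\]
Hence $u=0$.

The general tools are not ours. The identity behind this test goes back to Wienholtz \cite{Wie}. The criterion it yields, Lemma \ref{L}, belongs to the line of work in \cite{W}, \cite{KSWW} and is a version of a criterion of Brusentsev \cite{Br}, discussed in \cite[Section 2]{NN1}. The Hardy inequality is proved with the vector field of \cite{NN3}, and there we only shorten the computation. What we add is the observation that this elementary criterion, applied to the weight \eqref{I:f}, gives the full theorem. No result of \cite{Br}, \cite{NN1}, \cite{NN2} or \cite{NN3} is assumed.

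Section \ref{S:2} lists the hypotheses, and Section \ref{S:3} proves the Hardy inequality. Section \ref{S:4} proves the three self-adjointness theorems of \cite[Section 4]{NN3}, the main one being Theorem \ref{M} below. In Section \ref{S:5} we compare the two proofs and recover two of the extensions given in \cite{NN3}.

\section{The setting}\label{S:2}

Let $\Omega\subset\R^d$ be a bounded domain with $C^2$ boundary, and put $\Gamma_\nu=\{x\in\Omega:\delta(x)<\nu\}$. Fix $0<\nu_0<e^{-1}$ so small that on $\Gamma_{\nu_0}$ the function $\delta$ is $C^2$, $|\nabla\delta|=1$ and $\Delta\delta$ is bounded; see \cite[Section 14.6]{GT}. On $\Gamma_{\nu_0}$ we write
\[
n=\nabla\delta,\qquad \partial_n=n\cdot\nabla,\qquad L=\ln\frac1\delta>1 .
\]

In \eqref{I:H} we take $\rho\in C^1(\Omega;(0,\infty))$, $V\in L^\infty_{\rm loc}(\Omega;\R)$ and $\D\in C^1(\Omega;\R^{d\times d})$, with $\D(x)$ symmetric and positive definite. Set $|\xi|_\D^2=\overline\xi\cdot\D\xi$ and
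\[
h_0[\varphi]=\int_\Omega|\nabla\varphi|_\D^2\,\rho\,dx,\qquad
h[\varphi]=h_0[\varphi]+\int_\Omega V|\varphi|^2\rho\,dx .
\]
The letter $C$ denotes finite constants. Pointwise statements involving $V$, or the gradient of a Lipschitz function, hold almost everywhere.

Define $q$ on $\Gamma_{\nu_0}$ by
\[
\frac1{1-q}=(n\cdot\D n)(n\cdot\D^{-1}n).
\]
By the formula for the inverse of a block matrix, this is the function $q$ of \cite[Section 2]{NN3}. The hypotheses made there are the following.

\medskip
\noindent\textbf{Assumption A.} On $\Gamma_{\nu_0}$ one has $\rho=r\delta^\gamma$ and $|n|_\D^2=a\delta^\beta$, with real $C^1$ functions $r>0$, $a>0$, $\beta$, $\gamma$. For some $s_\beta\leq s<1$,
\[
|\nabla\ln r|+|\nabla\ln a|+|\nabla\gamma|\leq C\delta^{-s},\qquad |\nabla\beta|\leq C\delta^{-s_\beta}.
\]

\noindent\textbf{Assumption Q.} On $\Gamma_{\nu_0}$ one has $|\nabla\ln(1-q)|\leq C\delta^{-s}$.
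\medskip

We abbreviate
\[
b=(1-q)a,\qquad \kappa=\beta+\gamma-1 .
\]
The Cauchy--Schwarz inequality $|n\cdot\xi|^2\leq(n\cdot\D^{-1}n)|\xi|_\D^2$ then reads
\begin{equation}\label{S:CS}
|\xi|_\D^2\geq b\,\delta^\beta\,|n\cdot\xi|^2,\qquad \xi\in\mathbb C^d .
\end{equation}
The functions $\beta$, $\gamma$, $\ln a$, $\ln b$ are bounded on $\Gamma_{\nu_0/2}$. To see this, integrate their gradients along the normal, starting from the compact set $\{\delta=\nu_0/2\}$, and use $\int_0^1t^{-s}dt<\infty$.

On a subset of $\Gamma_{\nu_0/2}$ we write
\[
F\approx G\quad\text{if}\quad |F-G|\leq C\delta^\theta\ \text{ for some }\theta>0 .
\]
An error of this kind may be multiplied by a bounded function or by a power of $L$, and it remains of this kind. In particular it is $o(L^{-2})$ as $\delta\to0$.

\section{The anisotropic Hardy inequality}\label{S:3}

\begin{theorem}[{\cite[Theorem 3.1]{NN3}}]\label{H}
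Under Assumptions A and Q, put
\[
\cH_0=\frac b4\,\delta^{\beta-2}\Big(\kappa^2+\frac1{2L^2}\Big).
\]
There is $\nu_1\in(0,\nu_0/2)$ such that, for each $\nu\in(0,\nu_1)$ and a suitable $C_\nu<\infty$,
\[
h_0[\varphi]\geq\int_{\Gamma_\nu}\cH_0|\varphi|^2\rho\,dx-C_\nu\int_{\Omega\setminus\Gamma_\nu}|\varphi|^2\rho\,dx,
\qquad\varphi\in C_0^\infty(\Omega).
\]
\end{theorem}

\begin{proof}
Let $\omega=b\rho\delta^{\beta-1}=br\delta^\kappa$. Logarithmic differentiation gives $\nabla\cdot(\omega n)=k\omega/\delta$, where
\[
k=\kappa-\delta L\,\partial_n\kappa+\delta\,\partial_n\ln(br)+\delta\Delta\delta\approx\kappa .
\]
Choose a real $m\in C^1(\Gamma_{\nu_0})$ equal to $\kappa+1/L$ on $\Gamma_{\nu_0/2}$ and to zero where $\delta\geq3\nu_0/4$. We use \eqref{S:CS}, then $|\partial_n\varphi+\frac m{2\delta}\varphi|^2\geq0$, and then an integration by parts. With all integrals taken over $\Gamma_{\nu_0}$,
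\[
h_0[\varphi]\geq\int\omega\delta\,|\partial_n\varphi|^2dx
\geq-\int\omega\Big(\frac m2\,\partial_n|\varphi|^2+\frac{m^2}{4\delta}|\varphi|^2\Big)dx
=\int\frac b4\,\delta^{\beta-2}M|\varphi|^2\rho\,dx,
\]
where $M=m(2k-m)+2\delta\,\partial_nm$. There is no boundary term, since $m|\varphi|^2$ has compact support in $\Gamma_{\nu_0}$. On $\Gamma_{\nu_0/2}$ we have $\delta\,\partial_n\kappa\approx0$ and $\delta\,\partial_n(1/L)=1/L^2$, so
\begin{equation}\label{H:M}
M\approx\Big(\kappa+\frac1L\Big)\Big(\kappa-\frac1L\Big)+\frac2{L^2}=\kappa^2+\frac1{L^2}.
\end{equation}
Hence $M\geq\kappa^2+\frac1{2L^2}$ on some $\Gamma_{\nu_1}$. Outside $\Gamma_\nu$ the function $b\delta^{\beta-2}M$ is bounded, because it is continuous and vanishes for $\delta\geq3\nu_0/4$.
\end{proof}

\section{Essential self-adjointness}\label{S:4}

All the results of this section come from the next lemma. With $\eta=-\ln f$, its boundedness hypothesis is Brusentsev's condition $|\nabla\eta|_\D\,e^{-\eta}\leq C$ (see \cite{Br} and \cite[Section 2]{NN1}). We prove it directly.

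\begin{lemma}\label{L}
Let $f:\Omega\to(0,\infty)$ be locally Lipschitz, with $f(x)\to0$ as $\delta(x)\to0$ and with $|\nabla f|_\D$ bounded. If
\begin{equation}\label{E:form}
h[\varphi]\geq\int_\Omega\big(|\nabla\ln f|_\D^2-C\big)|\varphi|^2\rho\,dx,\qquad\varphi\in C_0^\infty(\Omega),
\end{equation}
then $H$ is essentially self-adjoint.
\end{lemma}

\begin{proof}
After adding a constant to $V$, we may assume that \eqref{E:form} holds with $+1$ in place of $-C$. By mollification it then holds for all compactly supported $\varphi\in W^{1,2}(\Omega)$. A symmetric operator $H\geq1$ is essentially self-adjoint if and only if $\ker H^*=\{0\}$ \cite[Theorem X.26]{RS}. So let $H^*u=0$. The coefficients are real, so we may take $u$ real. By interior elliptic regularity,\footnote{This standard fact is also needed in \cite{NN3}. Here is the usual proof by Friedrichs mollifiers $J_t$. Put $A=\rho\D$ and $u_t=J_t*u$. Since $A$ is $C^1$, the commutator $R_t=A\nabla u_t-J_t*(A\nabla u)$ is obtained from $u$ by a kernel which is locally $O(t^{-d})$ and supported in $|x-y|\leq t$. So $R_t$ is bounded in $L^2_{\rm loc}$ as $t\to0$. Testing $\nabla\cdot A\nabla u_t=J_t*(\rho Vu)+\nabla\cdot R_t$ against $\chi^2u_t$, with real $\chi\in C_0^\infty(\Omega)$, gives $\|\chi\nabla u_t\|_2^2\leq C+C\|\chi\nabla u_t\|_2$. Thus $\nabla u_t$ is bounded in $L^2_{\rm loc}$.}
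$u\in W^{1,2}_{\rm loc}(\Omega)$.

For $\varepsilon>0$ the function $g=(f-\varepsilon)_+$ is Lipschitz and compactly supported, and $|\nabla g|_\D\leq|\nabla f|_\D$. Test the equation for $u$ against $g^2u$. Since
\[
\nabla u\cdot\D\nabla(g^2u)=|\nabla(gu)|_\D^2-u^2|\nabla g|_\D^2,
\]
this gives $h[gu]=\int_\Omega|\nabla g|_\D^2u^2\rho\,dx$. Therefore
\[
\int_\Omega\big(1+|\nabla\ln f|_\D^2\big)g^2u^2\rho\,dx\leq h[gu]\leq I:=\int_\Omega|\nabla f|_\D^2\,u^2\rho\,dx .
\]
As $\varepsilon\downarrow0$ we have $g\uparrow f$, and the left side increases to $\|fu\|^2+I$. Now $I<\infty$, because $|\nabla f|_\D$ is bounded and $u\in L^2(\Omega;\rho\,dx)$. Hence $fu=0$, and so $u=0$.
\end{proof}

From now on $\mu\in(0,\nu_0/2)$ is fixed. The strongly degenerate case needs neither Assumption A nor Assumption Q.

\begin{theorem}[{\cite[Theorem 4.3]{NN3}}]\label{Strong}
If $|n|_\D\leq C\delta$ on $\Gamma_\mu$ and $V$ is bounded below, then $H$ is essentially self-adjoint.
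\end{theorem}

\begin{proof}
For $f=\min\{\delta,\mu\}$ both $|\nabla f|_\D$ and $|\nabla\ln f|_\D$ are bounded, so Lemma \ref{L} applies.
\end{proof}

The other two criteria involve the lower bound
\begin{equation}\label{E:V}
V\geq\delta^{\beta-2}\big(v-w\,\delta^{(1-s)/2}\big),
\end{equation}
where $v\in L^\infty(\Gamma_\mu;\R)$ and $w\geq0$ is a constant. The first treats a constant order of degeneracy.

\begin{theorem}[{\cite[Theorem 4.5]{NN3}}]\label{Const}
Let Assumptions A and Q hold with a constant $\beta<2$, and let \eqref{E:V} hold on $\Gamma_\mu$. Then $H$ is essentially self-adjoint in each of the following cases:

\textup{i.} The inequality \eqref{I:crit} holds on $\Gamma_\mu$.

\textup{ii.} On $\Gamma_\mu$ one has $q\leq C\delta^{(1-s)/2}$ and $\kappa^2+4v/a\geq(2-\beta)^2$.
\end{theorem}

In the main theorem $\beta$ varies, and it may cross the value $2$. Put
\[
\Gamma_{\nu,-}=\{x\in\Gamma_\nu:\beta(x)<2\},\qquad\Gamma_{\nu,+}=\Gamma_\nu\setminus\Gamma_{\nu,-}.
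\]

\begin{theorem}[{\cite[Theorem 4.6]{NN3}}]\label{M}
Let Assumptions A and Q hold, and let $V\geq0$ on $\Gamma_{\mu,+}$. Suppose that on $\Gamma_{\mu,-}$ one has \eqref{I:crit}, \eqref{E:V} and
\begin{equation}\label{E:D}
\|\D\|\leq C\delta^{\beta+s_\beta-s}.
\end{equation}
Then $H$ is essentially self-adjoint.
\end{theorem}

\begin{proof}[Proof of Theorems \ref{Const} and \ref{M}]
Put $\ell=\delta^{1-\beta/2}$ and $P=\frac a4(2-\beta)^2$. The hypotheses of either theorem imply that, on $\Gamma_{\mu,-}$,
\begin{equation}\label{E:hyp}
\ell\,|\nabla\beta|_\D\approx0,\qquad\frac b4\kappa^2+\ell^2V\geq P-C\delta^{(1-s)/2}.
\end{equation}
The first relation is trivial for constant $\beta$. Otherwise \eqref{E:D} and Assumption A give $\ell|\nabla\beta|_\D\leq C\delta^{1-(s+s_\beta)/2}\leq C\delta^{1-s}$. For the second, multiply \eqref{I:crit} by $a/4$ and use \eqref{E:V}. In case ii do the same with the inequality assumed there, noting that $(a-b)\kappa^2=qa\kappa^2\leq C\delta^{(1-s)/2}$.

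We first compare $\ell$ with the Hardy term. In
\[
\nabla\ell=\Big(1-\frac\beta2\Big)\delta^{-\beta/2}\,n+\frac12L\ell\,\nabla\beta
\]
the first summand has $|\cdot|_\D$-norm $\sqrt P$, which is bounded. The norm of the second is $\approx0$ on $\Gamma_{\mu,-}$. So on $\Gamma_{\mu,-}$, by the triangle inequality and \eqref{E:hyp},
\begin{equation}\label{E:two}
|\nabla\ell|_\D^2\approx P,\qquad\ell^2(\cH_0+V)\geq P+\frac b{8L^2}-C\delta^{(1-s)/2}.
\end{equation}
Since $\inf_{\Gamma_\mu}b>0$, the term $b/(8L^2)$ exceeds the sum of the two errors when $\delta$ is small. We can therefore fix $0<\nu<\min\{\mu,\nu_1\}$ such that
\begin{equation}\label{E:key}
\cH_0+V\geq|\nabla\ln\ell|_\D^2\qquad\text{on }\Gamma_{\nu,-}.
\end{equation}
As $V\geq0$ on $\Gamma_{\nu,+}$ (a set which is empty in Theorem \ref{Const}), it follows that $\cH_0+V\geq0$ on all of $\Gamma_\nu$.

Now choose $c\in(0,1)$ smaller than the minima of $\ell$ and $1/L$ on the compact set $\{\delta=\nu\}$, and let
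\[
f=\min\{c,\,1/L,\,\ell\}\ \text{ on }\Gamma_\nu,\qquad f=c\ \text{ on }\Omega\setminus\Gamma_\nu .
\]
Then $f=c$ near $\{\delta=\nu\}$, so $f$ is locally Lipschitz. Also $0<f<1$, and $f\leq1/L\to0$ at the boundary. At almost every point, $f$ and $\nabla f$ coincide with one of the three functions and its gradient.
\begin{itemize}
\item Where $f=c$, the gradient is zero.
\item Where $f=1/L$, we have $\ell L\geq1$, and so
\[
|\nabla f|_\D\leq|\nabla\ln f|_\D=\frac{|n|_\D}{\delta L}=\frac{\sqrt a}{\ell L}\leq\sqrt a .
\]
\item Where $f=\ell$, we have $\ell<1$, that is, $\beta<2$. So \eqref{E:two} bounds $|\nabla f|_\D$, and \eqref{E:key} applies.
\end{itemize}
Thus $|\nabla f|_\D$ is bounded, it vanishes outside $\Gamma_\nu$, and
\[
|\nabla\ln f|_\D^2\leq\cH_0+V+\sup_{\Gamma_\nu}a\qquad\text{on }\Gamma_\nu .
\]
Since $V$ is bounded on the compact set $\Omega\setminus\Gamma_\nu$, Theorem \ref{H} now gives \eqref{E:form}. Lemma \ref{L} completes the proof.
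\end{proof}

\section{Comments and extensions}\label{S:5}

1. The two proofs of Theorem \ref{M} part ways over the error caused by $\nabla\beta$. In \cite{NN3} this error is absorbed by a logarithmic correction of the weight. The gain from that correction carries the factor $(2-\beta)^2$, so values of $\beta$ near $2$ need a separate argument. The correction also makes the cutoff errors unbounded, which is why they are summed over dyadic layers. In \eqref{E:two} the same error is absorbed by the term $b/(8L^2)$, which is already present in the Hardy inequality and does not degenerate at $\beta=2$. The weight then keeps a bounded gradient, and Lemma \ref{L} suffices. Weights with unbounded gradient remain useful for finer questions, such as the optimal logarithmic corrections to the potential in \cite{NN1}, which we do not treat.

\medskip
2. In the proof of Theorem \ref{H} one may take $m=\kappa+F(\delta)$ near the boundary, for any bounded real $C^1$ function $F$ on $(0,\nu_0)$. Then \eqref{H:M} becomes
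\[
M\approx\kappa^2+2\delta F'(\delta)-F(\delta)^2 .
\]
Following Barbatis, Filippas and Tertikas \cite{BFT}, let $X_1(t)=(1-\ln t)^{-1}$, $X_{j+1}=X_1\circ X_j$ and $Y_j=X_1\cdots X_j$. Since $tY_j'=Y_j(Y_1+\dots+Y_j)$, the choice $F=Y_1+\dots+Y_{N+1}$ gives $2tF'-F^2=Y_1^2+\dots+Y_{N+1}^2$. The last square decays more slowly than any positive power of $t$, so it absorbs the error. Hence Theorem \ref{H} holds with $\sum_{j=1}^NY_j(\delta)^2$ in place of $\frac1{2L^2}$. This is \cite[Theorem 5.2]{NN3}.

\medskip
3. Once \eqref{E:hyp} is known, the proofs use only three facts about $a$ and $b$: the inequality \eqref{S:CS}, the bound $|\nabla\ln b|\leq C\delta^{-s}$ for the positive $C^1$ function $b$, and the boundedness of $a$. In particular $b$ need not be the best coefficient in \eqref{S:CS}.

For example, let $\rho=1$, $V=0$, and let $\beta$ be constant. Suppose that near the boundary
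\[
\|\delta^{-\beta}\D-d_0\mathbf 1\|\leq c_0\delta^{1-s},\qquad0\leq s<1,
\]
where $d_0>0$ is $C^1$ and $d_0$, $1/d_0$, $\nabla d_0$ are bounded. After decreasing $\nu_0$ we may take $b=d_0-c_0\delta^{1-s}$, and then $|a-b|\leq2c_0\delta^{1-s}$. For $\frac32\leq\beta<2$ we have $\kappa^2=(\beta-1)^2\geq(2-\beta)^2$, so \eqref{E:hyp} holds. Together with Theorem \ref{Strong}, this gives essential self-adjointness for all $\beta\geq\frac32$. This is \cite[Proposition 5.8]{NN3}, which adds the endpoint to Robinson's range $\beta>\frac32$ \cite{Ro1}, \cite{Ro2}.

\end{document}
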